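\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{The Nijenhuis spectrum and its level sets\\ on all compact hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
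\maketitle

\begin{abstract}
We diagonalize the Nijenhuis tensor of the Bruhat-Poisson pencil on every compact hermitian symmetric space. This includes the exceptional spaces EIII and EVII, where the problem was open, and the proof does not use the classification. The characteristic polynomial is the square of a product of principal minors, one for each node of the Dynkin diagram. Its roots are real, are labelled by the minuscule poset and fill the order polytope. Over the interior of the polytope we construct action-angle coordinates that put both Poisson structures in normal form. We describe every level set, including the singular ones, and show that it is a connected isotropic submanifold. Finally, we determine all smooth hamiltonian forms.
\end{abstract}

\section{Introduction}

A flag manifold of a compact simple Lie group has two distinguished Poisson structures. One is the inverse of the Kirillov-Kostant-Souriau form $\Omega$, the other is the Bruhat-Poisson structure $\pi_0$ of \cite{LW}. Khoroshkin, Radul and Rubtsov \cite{KRR} proved that they span a Poisson pencil exactly when the manifold is hermitian symmetric. In that case $N=\pi_0\circ\Omega$ is a Nijenhuis tensor, and one expects its eigenvalues to form a completely integrable system. We prove this for all compact hermitian symmetric spaces and describe the resulting system.

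The eigenvalues were found for projective spaces in \cite{KRR,Foth}. Bonechi, Qiu and Tarlini \cite{BQT} then treated the four classical families one at a time. They proved that $N$ has maximal rank and computed the image of the eigenvalues, using a chain of subalgebras and a representation that splits into two pieces under the isotropy group. In \cite{BQTV} the same authors and Viviani showed that such representations do not exist for EIII and EVII. They obtained the part of the spectrum attached to the isotropy algebra and left the rest open. As far as we know, even the maximality of the rank was not known for these two spaces.

The problem comes from the quantization of the symplectic groupoid of $\pi_0$ \cite{BCQT,Bon}. For this application the eigenvalues are not enough, since in general they are only continuous. One also wants the {\it hamiltonian forms}, which are the smooth objects defining the polarization, and the topology of the level sets. We determine both.

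Our method uses all the fundamental representations at once, and no chain of subalgebras. Write the points of the symmetric space $M_\phi$ as $iH$, where $H$ is conjugate to a minuscule coweight $\rho$. Let $v_j$ be a unit highest weight vector for the fundamental weight $\omega_j$, and put
\[
P_j(t)=t^{d_j}\,\big\langle v_j,\,(1-2/t)^{\omega_j(\rho)-H}\,v_j\big\rangle\,,\qquad d_j=\omega_j(\rho-w_0\rho)\,.
\]
This is a monic polynomial of degree $d_j$, and Proposition \ref{charpoly} states that
\[
\det(t-N)=\prod_j P_j(t)^2\,.
\]
From this formula we derive the following results, valid in every type.
\begin{itemize}
\item[$i$)] The tensor $N$ has maximal rank. The roots of the $P_j$ are real and are labelled by the minuscule poset $\cP$. Their image is the set of all order preserving maps $\cP\to[0,2]$ (Theorem \ref{main}).
\item[$ii$)] The preimage of the interior of this polytope is a single action-angle chart, with explicit angles, in which $\Omega$, $\pi_0$ and $N$ are all diagonal (Theorem \ref{main}).
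\item[$iii$)] Every level set is a connected isotropic submanifold. It is a product of explicit spaces of $\mathfrak{sl}_2$-triples, one for each distinct eigenvalue in $(0,2)$ (Theorem \ref{fibres}).
\item[$iv$)] The hamiltonian forms are a free $C^\infty([0,2])$-module, generated by the differentials of the components of the moment map of the maximal torus (Theorem \ref{hamforms}).
\end{itemize}

Several ideas come from elsewhere. The zeros of the principal minors of a loop, together with the values of the neighbouring minors at these zeros, are the coordinates used by Gerasimov, Kharchev, Lebedev and Oblezin \cite{GKLO} on the symplectic leaves of the classical Yangian; see also \cite{FKMM,KWWY,BFN}. In that complex setting the commutativity of the minors and the shape of the canonical brackets are known. Our splitting of a level set into local factors is modelled on the factorization property of those spaces. We use no result of that theory. What we add is the link with $N$ and everything that depends on the compact real form. The sign count that proves interlacing was suggested by the description of symplectic leaves through orbits of real forms in \cite{FL}.

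The poset $\cP$ is due to Proctor \cite{Pr}, and for minuscule spaces its order polytope is known to be a Newton-Okounkov body \cite{SW}. Toric degenerations give integrable systems on all flag manifolds \cite{HK}, but these are defined through a limit of a flow and are not known to be related to $\pi_0$. For the unitary and orthogonal Gelfand-Tsetlin systems, and so for Grassmannians, smoothness and isotropy of the level sets were proved in \cite{CKO,BMZ,CK}; see also \cite{CL}.

The paper is organized as follows. Sections \ref{sec_gen} and \ref{sec_herm} contain the background and the definition of $\cP$. In Section \ref{sec_spec} we compute the characteristic polynomial and locate its roots. Section \ref{sec_aa} contains the main theorem. Level sets are studied in Section \ref{sec_fib} and hamiltonian forms in Section \ref{sec_ham}. In Section \ref{sec_ex} we compare with the classical cases and write down the two exceptional ones.

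\bigskip
\noindent{\bf Notations}. Let $\g$ be a compact simple Lie algebra of rank $r$, with simply connected group $G$, Cartan subalgebra $\ft$, roots $\Phi$ and Weyl group $W$. The longest element of $W$ is $w_0$, and $\fa=i\ft$. We write $X=X_++X_0+X_-$ according to $\g_\C=\n_+\oplus\ft_\C\oplus\n_-$, and $\fb_\pm=\ft_\C\oplus\n_\pm$. The groups $U_\pm,T_\C,B_\pm\subset G_\C$ integrate $\n_\pm,\ft_\C,\fb_\pm$. The antilinear map $\dagger$ equals $-1$ on $\g$.

The invariant bilinear form $(\,,)$ gives square length $2$ to the long roots and identifies $\ft_\C$ with its dual. The simple roots are $\alpha_j$, the fundamental weights are $\omega_j$, and the Chevalley generators are $e_j$ and $f_j=e_j^\dagger$. We put $\hat e_j=e_j/(e_j,f_j)$, so that $[\hat e_j,f_j]=\alpha_j$. For $k\neq j$ we put $c_{kj}=-\alpha_j(\alpha_k^\vee)\geq0$, so that $2\omega_j-\alpha_j=\sum_{k\ne j}c_{kj}\omega_k$. The fundamental representation $V_j$ has a $G$-invariant hermitian product, linear in the second argument, and a unit highest weight vector $v_j$.

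\section{Generalities}\label{sec_gen}

\subsection{Poisson-Nijenhuis structures}

Let $(M,\Omega)$ be a symplectic manifold of dimension $2n$. Our conventions are $df=\Omega(\,\cdot\,,X_f)$ and $\{f,g\}=X_f(g)=\Omega(X_f,X_g)$. A second Poisson structure $\pi_0$, compatible with $\Omega^{-1}$, defines the Nijenhuis tensor $N$ by $\{f,g\}_0=\Omega(NX_f,X_g)$. This tensor is symmetric with respect to $\Omega$. Hence $NX_f$ is the vector field associated to the one form $N^*df$, and at any point
\begin{equation}\label{orth}
N^*df=\lambda\, df\,,\quad N^*dg=\lambda'dg\,,\quad\lambda\neq\lambda'\qquad\Longrightarrow\qquad\{f,g\}=0\,.
\end{equation}
The eigenvalues of $N$ have even multiplicity. As in \cite{BQT}, we say that $N$ has {\it maximal rank} if it has $n$ distinct eigenvalues on a dense open set, and we call the image of the eigenvalues the {\it bihamiltonian polytope}. A one form $\eta$ is {\it hamiltonian} if $\eta$ and $N^*\eta$ are both closed \cite{BQTV}.

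\subsection{Principal minors}

The principal minors of $g\in G_\C$ are $\Delta_j(g)=\langle v_j,gv_j\rangle$. We recall some standard facts, see \cite{FZ}. The minors are all nonzero exactly when $g$ has a Gauss decomposition $g=u_-hu_+\in U_-T_\C U_+$, and then $\Delta_j(g)=h^{\omega_j}$. The double coset $B_-wB_+$ has codimension $\ell(w)$, and $\Delta_j$ has no zero on it if $w\omega_j=\omega_j$. Therefore two different minors can vanish together only on cosets of codimension at least two. Finally,
\begin{equation}\label{dodgson}
\langle v_j,gv_j\rangle\langle f_jv_j,gf_jv_j\rangle-\langle f_jv_j,gv_j\rangle\langle v_j,gf_jv_j\rangle=\prod_{k\neq j}\Delta_k(g)^{c_{kj}}\,.
\end{equation}
This holds because $v_j\wedge f_jv_j$ is a unit highest weight vector of weight $2\omega_j-\alpha_j$.

\section{Compact hermitian symmetric spaces}\label{sec_herm}

\subsection{The Nijenhuis tensor}

It is enough to consider irreducible spaces, since all our constructions are compatible with products. Let $\phi$ be a non compact simple root, that is, one with coefficient $1$ in the highest root. Let $\rho\in\fa$ satisfy $\phi(\rho)=1$ and be annihilated by the other simple roots. Then $\alpha(\rho)\in\{0,\pm1\}$ for every root $\alpha$. The symmetric space $M_\phi$ is the adjoint orbit of $i\rho$. We denote by $\mu:M_\phi\to\g$ the inclusion and put $H=-i\mu$.

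The tangent space at $\mu$ is $[\g,\mu]$. Its complexification $\m$ is the sum of the eigenspaces of $\ad_H$ with eigenvalues $\pm1$. Each of them has dimension
\[
n=\sum_{\alpha>0}\alpha(\rho)=2\sum_j\omega_j(\rho)\,.
\]
We define integers $d_j$ by
\begin{equation}\label{dj}
\rho-w_0\rho=\sum_jd_j\alpha_j^\vee\,,\qquad\text{so that}\qquad\sum_jd_j=n\,.
\end{equation}
The fundamental vector fields are $Y^\sharp=[Y,\mu]$, and $\Omega(Y^\sharp,v)=(Y,v)$. Thus $X_f\in\m$ is characterized by $(X_f,Y)=Y^\sharp f$ for all $Y\in\g$. In particular
\begin{equation}\label{linear}
X_{(\eta,H)}=[H,\eta]=(i\eta)^\sharp\,,\qquad\eta\in\g_\C\,.
\end{equation}

Let $JX=i(X_+-X_-)$. With the normalization of \cite{BQT,BQTV}, the Nijenhuis tensor is
\begin{equation}\label{N}
Nv=v+[\mu,Jv]=v-[H,v_+-v_-]\,,\qquad v\in\m\,.
\end{equation}
This is the formula $N^*d\mu=d\mu-[J(d\mu),\mu]$ of those papers. Let us recall why it holds in every type. The structure $\pi_0$ is the projection of the difference between the left and the right translates of the standard $r$-matrix, which corresponds to $J$. The first term projects to an invariant bivector, hence to a multiple of $\Omega^{-1}$. The second projects to a multiple of $(JX_f,X_g)=-\Omega([\mu,JX_f],X_g)$. The ratio of the two coefficients is fixed by the vanishing of $\pi_0$ at $i\rho$.

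\subsection{The minuscule poset}

\begin{lemma}\label{roots}
\begin{itemize}
\item[$i$)] If $\nu\in W\rho$ and two roots satisfy $\alpha(\nu)=\beta(\nu)=1$, then $(\alpha,\beta)\geq0$.
\item[$ii$)] For every nonzero $\xi$ in the coroot lattice $\Z\Phi^\vee$ there is a root with $\alpha(\xi)\geq2$.
\item[$iii$)] Distinct elements of $W\rho$ are not congruent modulo $2\Z\Phi^\vee$.
\end{itemize}
\end{lemma}
\begin{proof}
If $(\alpha,\beta)<0$ then $\alpha+\beta$ is a root or zero, so it cannot take the value $2$ on $\nu$. For $ii$), write $\xi$ as a sum of as few coroots as possible. Their mutual products are nonnegative, since otherwise two of them could be merged or cancelled. So $\alpha(\xi)\geq2$ if $\alpha^\vee$ is one of them. Finally, $\nu-\nu'=2\xi\ne0$ would give $\alpha(\nu-\nu')\geq4$, which is impossible.
\end{proof}

We call a word $j_1\ldots j_n$ {\it admissible} if the sequence $\nu_0=\rho$, $\nu_l=\nu_{l-1}-\alpha_{j_l}^\vee$ satisfies $\alpha_{j_l}(\nu_{l-1})=1$ for all $l$ and ends at $w_0\rho$. Then $\nu_l=s_{j_l}\nu_{l-1}\in W\rho$. The letter $j$ occurs $d_j$ times, and never twice in a row. Every element of $W\rho$ lies on such a sequence.

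Exchanging two consecutive letters whose roots are orthogonal preserves admissibility. Any two admissible words are related by such exchanges. Indeed, suppose that they first differ at $\nu$, where they continue with $j\neq k$. Then $(\alpha_j,\alpha_k)=0$ by Lemma \ref{roots}$\,i$). So both $jk$ and $kj$ can follow $\nu$, with a common continuation, and we conclude by induction on the number of remaining letters.

Let $\cP=\{(j,m):1\leq j\leq r,\ 1\leq m\leq d_j\}$. We identify $p=(j,m)$ with the $m$-th occurrence of $j$ in an admissible word, call $j$ the {\it colour} of $p$, and write $\alpha_p=\alpha_j$. The order of $\cP$ is generated by the relations
\[
p\succ q\qquad\text{if $p$ occurs before $q$ and }(\alpha_p,\alpha_q)\neq0\,.
\]
This is the heap of the word, known as the minuscule poset \cite{Pr,St}. It does not depend on the word. The words obtained from a given one by exchanges are the linear extensions of its heap \cite{St}, so the admissible words are the linear extensions of $\cP$, listed from the top. It follows that
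\begin{equation}\label{upper}
I\longmapsto\rho-\sum_{p\in I}\alpha_p^\vee
\end{equation}
is a bijection from the upper sets of $\cP$ to $W\rho$. We put
\[
\cC=\{\lambda\in[0,2]^{\cP}:\ \lambda_p\geq\lambda_q\ \text{ if }\ p\succ q\}\,.
\]
The interior $\cC^\circ$ of this polytope is obtained by making all the inequalities strict.

\section{The spectrum of the Nijenhuis tensor}\label{sec_spec}

\subsection{The characteristic polynomial}

The operator $K_j=\omega_j(\rho)-H$ on $V_j$ is hermitian, with eigenvalues in $\{0,1,\ldots,d_j\}$. We define polynomials in $t$ by
\begin{gather*}
L_j(t)=t^{d_j-K_j}(t-2)^{K_j}=\sum_{m=0}^{d_j}(-2)^m\binom{K_j}{m}t^{d_j-m}\,,\\
P_j(t)=\langle v_j,L_j(t)v_j\rangle\,,\qquad R_j(t)=\langle f_jv_j,L_j(t)v_j\rangle\,,\\
Q_j(t)=t^{-\alpha_j(w_0\rho)}(t-2)^{\alpha_j(\rho)}\prod_{k\neq j}P_k(t)^{c_{kj}}\,.
\end{gather*}
The polynomial $P_j$ is real, with $P_j(2)\geq0$ and $(-1)^{d_j}P_j(0)\geq0$. The leading terms are
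\begin{equation}\label{leading}
P_j=t^{d_j}-\sigma_jt^{d_j-1}+\ldots\,,\qquad R_j=2(\hat e_j,H)\,t^{d_j-1}+\ldots\,,
\end{equation}
where $\sigma_j=2(\omega_j,\rho-H)$. For $t\neq0,2$ we put
\[
z=\frac t{t-2}\,,\qquad\gamma=z^H=\exp(H\log z)\in G_\C\,,\qquad\Gamma=\Ad_\gamma\,.
\]
The operator $\Gamma$ does not depend on the choice of the logarithm. On $V_j$ we have
\begin{equation}\label{Lgamma}
L_j(t)=t^{d_j}z^{-\omega_j(\rho)}\gamma\,,\qquad\text{and so}\qquad P_j(t)=t^{d_j}z^{-\omega_j(\rho)}\Delta_j(\gamma)\,.
\end{equation}
Substituting in (\ref{dodgson}), and using that $L_j(t)$ is hermitian for real $t$, we get the identity $P_j\langle f_jv_j,L_jf_jv_j\rangle-|R_j|^2=Q_j$ on the real line. In particular
\begin{equation}\label{sign}
t\in\R\,,\quad P_j(t)=0\qquad\Longrightarrow\qquad Q_j(t)=-|R_j(t)|^2\,.
\end{equation}

\begin{proposition}\label{charpoly}
At every point of $M_\phi$ we have
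\begin{align}
\det(t-N)&=\prod_jP_j(t)^2\,,\label{det}\\
(t-N^*)\,dP_j(t)&=-P_j(t)\,d\sigma_j\,,\label{lenP}\\
(t-N^*)\,dR_j(t)&=2P_j(t)\,d(\hat e_j,H)+R_j(t)\,d(2\omega_j-\alpha_j,H)\,,\label{lenR}
\end{align}
where the differentials are taken at fixed $t$.
\end{proposition}
\begin{proof}
These are polynomial identities, so we may take $t>2$ real. Then $\gamma$ is positive definite in every $V_j$ and has a Gauss decomposition $\gamma=u_-hu_+$. Define $D:\g_\C\to\g_\C$ by
\[
DX=(\Gamma X)_++\tfrac12(\Gamma X+X)_0+X_-\,.
\]
Since $t-1=(z+1)/(z-1)$, a check on the three eigenspaces of $\ad_H$ gives $(t-1)(\Gamma-1)=\ad_H(\Gamma+1)$. Together with (\ref{N}), this yields
\begin{equation}\label{key}
(t-N)(\Gamma-1)X=2[H,DX]\,,\qquad X\in\g_\C\,.
\end{equation}
The operator $D$ is the identity on $\ker\ad_H$, so the map that it induces on $\g_\C/\ker\ad_H\cong\m$ has determinant $\det D$. On $\m$ we have $\det(2\ad_H)=(-4)^n$ and $\det(\Gamma-1)=(-4)^n(t(t-2))^{-n}$. Therefore $\det(t-N)=(t(t-2))^n\det D$.

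To compute $\det D$ we compose with the unipotent map $\Ad_{u_+}^{-1}$ and get
\[
Y\longmapsto(\Ad_{u_-h}Y)_++\tfrac12\big(\Ad_{u_-h}Y+\Ad_{u_+}^{-1}Y\big)_0+(\Ad_{u_+}^{-1}Y)_-\,.
\]
The first term depends only on $Y_+$ and has determinant $\prod_{\alpha>0}h^\alpha$. The last depends only on $Y_-$ and is unipotent. The middle term is $Y_0$ plus a linear function of $Y_\pm$. Hence
\[
\det D=\prod_j\Delta_j(\gamma)^2=t^{-2n}z^n\prod_jP_j^2=(t(t-2))^{-n}\prod_jP_j^2\,,
\]
which proves (\ref{det}).

Let a dot denote the derivative along $Y^\sharp$. Then $\dot\gamma\gamma^{-1}=(1-\Gamma)Y$, so that
\[
\Ad_{u_-}^{-1}(1-\Gamma)Y=u_-^{-1}\dot u_-+\dot hh^{-1}+\Ad_h(\dot u_+u_+^{-1})\,.
\]
Pairing the right hand side with $\eta=\omega_j$ gives the derivative of $\log P_j$. Pairing it with $\eta=\hat e_j$ gives the derivative of $y_j=R_j/P_j=\langle f_jv_j,u_-v_j\rangle$, because $y_j$ is an additive character of $U_-$. In both cases the hamiltonian vector field is therefore $(\Gamma-1)\zeta$, where
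\[
\Gamma\zeta=\Ad_{u_-}\eta\,,\qquad\zeta=\Ad_{hu_+}^{-1}\eta\,.
\]
If $\eta=\omega_j$ then $\zeta\in\omega_j+\n_+$ and $\Gamma\zeta\in\omega_j+\n_-$, so $D\zeta=\omega_j$. If $\eta=\hat e_j$ then $\zeta\in\n_+$ and $\Gamma\zeta\in\hat e_j-y_j\alpha_j+\n_-$, so $D\zeta=\hat e_j-\frac12y_j\alpha_j$. By (\ref{key}) and (\ref{linear}),
\[
(t-N^*)\,d\log P_j=2\,d(\omega_j,H)\,,\qquad(t-N^*)\,dy_j=2\,d(\hat e_j,H)-y_j\,d(\alpha_j,H)\,.
\]
These two relations give (\ref{lenP}) and (\ref{lenR}).
\end{proof}

\subsection{Interlacing}

Let $M'\subset M_\phi$ be the open set where the $P_j$ are pairwise coprime and none of them vanishes at $0$ or $2$.

\begin{lemma}\label{generic}
The set $M'$ is dense.
\end{lemma}
\begin{proof}
The coefficients of $P_j$ extend to polynomial functions on the complex orbit $G_\C\cdot\rho$, and (\ref{Lgamma}) remains valid there. This orbit is irreducible and $G\cdot\rho$ is Zariski dense in it. Since $M_\phi$ is connected and real analytic, it is enough to show that the functions $P_j(0)$, $P_j(2)$ and the resultants of the pairs $P_j,P_k$ do not vanish identically on $G_\C\cdot\rho$. We have $P_j=t^{d_j}$ at $\rho$ and $P_j=(t-2)^{d_j}$ at $w_0\rho$, which settles the first two.

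Fix $t\in\C\setminus\{0,2\}$ and $j\neq k$. The map $H\mapsto\gamma$ is transverse to every coset $B_-wB_+$. Indeed, after right translation, the image of its differential is $(1-\Gamma)\g_\C$ and the tangent space of the coset is $\fb_-+\Gamma\fb_+$. Their sum contains both $\fb_-$ and $\fb_+$. So the locus $P_j(t)=P_k(t)=0$ has complex codimension at least two in $G_\C\cdot\rho$. The union of these loci over $t\neq0,2$ is then contained in a proper subvariety, and the resultant is not identically zero.
\end{proof}

\begin{proposition}\label{interlacing}
At every point of $M_\phi$ the roots of $P_j$ are real. Denote them by $\lambda_{(j,1)}\geq\ldots\geq\lambda_{(j,d_j)}$. Then $\Lambda=(\lambda_p)_{p\in\cP}$ is a continuous map from $M_\phi$ to $\cC$. On $M'$ the $\lambda_p$ are pairwise distinct and $\Lambda$ takes values in $\cC^\circ$.
\end{proposition}
\begin{proof}
The roots of a monic polynomial depend continuously on its coefficients, so by Lemma \ref{generic} it is enough to consider a point of $M'$. Let $t_1\geq\ldots\geq t_m$ be those roots of the $P_j$ that lie in $(0,2)$, repeated according to multiplicity, and let $t_l$ be a root of $P_{j_l}$. Put $\nu_0=\rho$ and $\nu_l=s_{j_l}\nu_{l-1}$. We show by induction that
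\begin{equation}\label{walk}
\alpha_{j_l}(\nu_{l-1})=\pm1\,,\qquad\nu_l\equiv\rho-\alpha_{j_1}^\vee-\ldots-\alpha_{j_l}^\vee\pmod{2\Z\Phi^\vee}\,.
\end{equation}
Let $j=j_l$, and let $n_k$ be the number of occurrences of $k$ among $j_1,\ldots,j_{l-1}$. For $k\neq j$ we have $P_k(t_l)\neq0$ and $P_k(2)>0$, so $P_k(t_l)$ has sign $(-1)^{n_k}$. Hence $Q_j(t_l)$ is nonzero, with sign
\[
(-1)^{\alpha_j(\rho)+\sum_{k\neq j}c_{kj}n_k}=(-1)^{\alpha_j(\nu_{l-1})}\,,
\]
where we used the inductive hypothesis. By (\ref{sign}) this sign is negative. So $\alpha_j(\nu_{l-1})$ is odd, hence equal to $\pm1$, and (\ref{walk}) follows.

Since $P_j(0)$ has sign $(-1)^{d_j}$, the number of occurrences of $j$ in the whole word has the parity of $d_j$. By (\ref{walk}) and (\ref{dj}), $\nu_m$ is congruent to $w_0\rho$. Lemma \ref{roots}$\,iii$) then gives $\nu_m=w_0\rho$, that is
\[
\sum_{l=1}^m\alpha_{j_l}(\nu_{l-1})\,\alpha_{j_l}^\vee=\sum_jd_j\alpha_j^\vee\,.
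\]
But $j$ occurs at most $d_j=\deg P_j$ times. It must therefore occur exactly $d_j$ times, always with coefficient $+1$. So all the roots lie in $(0,2)$ and the word $j_1\ldots j_n$ is admissible. No letter occurs twice in a row, so the roots are simple. Their decreasing order is a linear extension of $\cP$, which means that $\Lambda\in\cC^\circ$.
\end{proof}

\section{The bihamiltonian system}\label{sec_aa}

Let $M^\circ=\Lambda^{-1}(\cC^\circ)$. This open set contains $M'$, so it is dense. Elements of $\cP$ with equal or adjacent colours are comparable. Hence on $M^\circ$, for $p$ of colour $j$, the root $\lambda_p$ of $P_j$ is simple and $Q_j(\lambda_p)\neq0$. By (\ref{sign}) we can define real analytic angles $\theta_p:M^\circ\to\R/2\pi\Z$ by
\[
R_j(\lambda_p)=\sqrt{-Q_j(\lambda_p)}\;e^{i\theta_p}\,.
\]

\begin{theorem}\label{main}
Let $M_\phi$ be any irreducible compact hermitian symmetric space.
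\begin{itemize}
\item[$i$)] The Nijenhuis tensor has maximal rank. Its eigenvalues are the roots $\lambda_p$ of the polynomials $P_j$, each counted twice. The bihamiltonian polytope is $\Lambda(M_\phi)=\cC$.
\item[$ii$)] The map $\Psi=(\Lambda,\theta):M^\circ\to\cC^\circ\times(\R/2\pi\Z)^{\cP}$ is a diffeomorphism. In these coordinates
\[
\Omega=\sum_{p\in\cP}\frac{d\lambda_p\wedge d\theta_p}{(\alpha_p,\alpha_p)}\,,\qquad
\pi_0=\sum_{p\in\cP}(\alpha_p,\alpha_p)\,\lambda_p\,\frac{\partial}{\partial\lambda_p}\wedge\frac{\partial}{\partial\theta_p}\,.
\]
In particular the $\lambda_p/(\alpha_p,\alpha_p)$ are action variables.
\item[$iii$)] The $n$ polynomial functions $\langle v_j,H^mv_j\rangle$, $1\leq m\leq d_j$, are in involution for both Poisson structures and are independent at every point of $M^\circ$.
\end{itemize}
\end{theorem}
\begin{proof}
The first two sentences of $i$) follow from Propositions \ref{charpoly} and \ref{interlacing} and Lemma \ref{generic}. We now work on $M^\circ$. Let $p$ have colour $j$. At $t=\lambda_p$ we have $dP_j(t)=-P_j'(\lambda_p)d\lambda_p$, so (\ref{lenP}) gives $N^*d\lambda_p=\lambda_pd\lambda_p$. Then (\ref{lenR}) gives
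\[
(\lambda_p-N^*)\,d\log\big(R_j(\lambda_p)\big)=d(2\omega_j-\alpha_j,H)\,,
\]
since the additional term proportional to $d\lambda_p$ is annihilated. The right hand side is real. Taking imaginary parts we find $N^*d\theta_p=\lambda_pd\theta_p$.

By (\ref{orth}), the functions $\lambda_p,\theta_p$ commute with $\lambda_q,\theta_q$ for $p\neq q$ on $M'$, and so on $M^\circ$. As $\sigma_j$ is the sum of the roots of $P_j$, we get $\{\lambda_p,\theta_p\}=\{\sigma_j,\theta_p\}$. For $y\in\fa$ the definitions give $(iy)^\sharp P_j=0$ and $(iy)^\sharp R_j=-i\alpha_j(y)R_j$. By (\ref{linear}), $X_{\sigma_j}=(iy)^\sharp$ with $y=-2\omega_j$. Therefore
\[
\{\lambda_p,\theta_p\}=2(\alpha_j,\omega_j)=(\alpha_j,\alpha_j)\,.
\]
So $\Psi$ is a local diffeomorphism, and $\Omega$ and $\pi_0$ have the stated form.

The map $\Psi$ is proper, because $M_\phi$ is compact and $\Lambda$ is continuous. Its image is thus open and closed, and $\Psi$ is onto. It follows that the compact set $\Lambda(M_\phi)$ contains $\cC^\circ$, so it equals $\cC$.

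To prove injectivity, consider the set of $\eta\in\g_\C$ such that $(\eta,H)$ is the pullback by $\Psi$ of a smooth function. This set is a Lie subalgebra, since $\Psi$ is a Poisson map and $\{(\eta,H),(\eta',H)\}=-i([\eta,\eta'],H)$. By (\ref{leading}) and Lagrange interpolation,
\[
(\hat e_j,H)=\frac12\sum_{p\text{ of colour }j}\frac{\sqrt{-Q_j(\lambda_p)}}{P_j'(\lambda_p)}\;e^{i\theta_p}\,,
\]
and the coefficients in this sum depend only on $\Lambda$. So the subalgebra contains $e_j$, and by complex conjugation also $f_j$. It is therefore all of $\g_\C$. Thus $\Psi$ determines $H$, which proves $ii$).

Finally, the functions in $iii$) are related to the coefficients of the $P_j$ by an invertible affine transformation. On $M^\circ$ these coefficients are independent functions of the $\lambda_p$, so $iii$) follows from $ii$) and density.
\end{proof}

\section{The level sets}\label{sec_fib}

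Fix $\lambda\in\cC$ and let $F=\Lambda^{-1}(\lambda)$. Let $\cA$ be the set of values taken by the $\lambda_p$ in the open interval $(0,2)$, and let $\bar\cA=\cA\cup\{0,2\}$. For $a\in\bar\cA$ we put
\[
\nu_a^+=\rho-\sum_{\lambda_p>a}\alpha_p^\vee\,,\qquad\nu_a^-=\rho-\sum_{\lambda_p\geq a}\alpha_p^\vee\,,\qquad\beta_a=\nu_a^+-\nu_a^-=\sum_{\lambda_p=a}\alpha_p^\vee\,.
\]
By (\ref{upper}), $\nu_a^\pm\in W\rho$. So for $\beta=\beta_a$ the eigenspaces $\g^{(m)}\subset\g_\C$ of $\ad_\beta$ vanish unless $|m|\leq2$. In particular $\g^{(2)}$ is abelian. We define
\[
\Sigma(\beta)=\{Z\in\n_+\cap\g^{(2)}:\ [Z,Z^\dagger]=\beta\}\,,\qquad n_\pm(\beta)=\#\{\alpha>0:\ \alpha(\beta)=\pm2\}\,.
\]

\begin{theorem}\label{fibres}
For every $\lambda\in\cC$ the level set $F$ is a connected isotropic submanifold of $M_\phi$, and
\[
F\cong\prod_{a\in\cA}\Sigma(\beta_a)\,,\qquad\dim F=\sum_{a\in\cA}\big(n_+(\beta_a)-n_-(\beta_a)\big)\,.
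\]
\end{theorem}

The proof takes the rest of this section.

\subsection{Reduction to a local problem}

We work in the complex adjoint group and regard $\Gamma=z^{\ad_H}$ as a rational function of $t$. We write $g^*(t)=g(\bar t)^\dagger$. Then $\Gamma^*=\Gamma$ and $\Gamma(\infty)=1$. By (\ref{Lgamma}), at a point of $F$ the Gauss decomposition of $\Gamma$ is
\begin{equation}\label{h}
\Gamma=u^*hu\,,\qquad h(t)=t^{w_0\rho}\,(t-2)^{-\rho}\prod_{p\in\cP}(t-\lambda_p)^{\alpha_p^\vee}\,.
\end{equation}
The factor $h$ depends only on $\lambda$, and determines it. The factor $u$ belongs to the group $\mathcal U$ of rational $U_+$-valued functions that are regular outside $\bar\cA$ and equal to $1$ at infinity.

For $a\in\bar\cA$ let $\tau=t-a$, and let $\cO_a$ be the group of holomorphic germs at $a$ with values in the adjoint group. We call a meromorphic germ at $a$ {\it allowed} if it lies in
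\[
\cO_a\ \text{ for }a\in\cA\,,\qquad\cO_0\,\tau^\rho\,\cO_0\ \text{ for }a=0\,,\qquad\cO_2\,\tau^{-\rho}\,\cO_2\ \text{ for }a=2\,.
\]
This property is preserved by left and right multiplication by $\cO_a$, and by the substitution $\tau\mapsto c\tau$ with $c>0$.

\begin{lemma}\label{global}
An element $u\in\mathcal U$ comes from a point of $F$, necessarily unique, if and only if $u^*hu$ is allowed at every $a\in\bar\cA$.
\end{lemma}
\begin{proof}
The condition is necessary, because $z^{\ad_H}$ is conjugate to $t^\rho(t-2)^{-\rho}$ by a constant. Conversely, suppose that it holds and put $\Gamma=u^*hu$. The $\g_\C$-valued rational function $\Gamma^{-1}\partial_t\Gamma$ is regular outside $\{0,2\}$ and is $O(t^{-2})$ at infinity. Near $0$ we write $\Gamma=k_1t^\rho k_2$ with $k_1,k_2\in\cO_0$, and find
\[
\Gamma^{-1}\partial_t\Gamma=\Ad_{k_2}^{-1}\big(\Ad_{t^{-\rho}}(k_1^{-1}\partial_tk_1)+\rho/t\big)+k_2^{-1}\partial_tk_2\,.
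\]
Since $\ad_\rho$ has eigenvalues $0,\pm1$, the pole is simple. The residue $H$ is conjugate to an element $\rho+Y$ with $[\rho,Y]=Y$, and so to $\rho$. In the same way the pole at $2$ is simple. Hence $\Gamma^{-1}\partial_t\Gamma=H\,\partial_t\log z$, that is $\Gamma=z^{\ad_H}$. From $\Gamma^*=\Gamma$ we get $H^\dagger=H$. A hermitian element that is conjugate to $\rho$ under $G_\C$ is conjugate to it under $G$, so $iH\in M_\phi$. This point lies in $F$ because $h$ determines $\lambda$. It is unique because $\Gamma$ determines $H$.
\end{proof}

A meromorphic $U_+$-valued germ at $a$ can be written uniquely as $\exp(\xi)k$, with $\xi\in\tau^{-1}\n_+[\tau^{-1}]$ and $k$ a holomorphic $U_+$-valued germ. We call $\xi$ its {\it polar part}. The polar parts of an element $u\in\mathcal U$ at the points of $\bar\cA$ can be prescribed arbitrarily, and they determine $u$. For bounded order of the poles, this correspondence is polynomial in both directions. All these statements follow from partial fractions, by induction on the height of the roots. Indeed, the component of $\xi$ along a root is the principal part of the same component of $\log u$, plus a polynomial expression in the components of smaller height.

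Whether $u^*hu$ is allowed at $a$ depends only on the polar part of $u$ at $a$. So Lemma \ref{global} gives a bijection
\begin{equation}\label{product}
F\longrightarrow\prod_{a\in\bar\cA}F_a\,,\qquad F_a=\{\xi:\ \exp(\xi)^*h\exp(\xi)\text{ is allowed at }a\}\,.
\end{equation}
On $F$ the entries of $u$ are polynomials in $H$ and $t$, divided by a fixed polynomial in $t$. Hence the map (\ref{product}) and its inverse are restrictions of real polynomial maps. Since $F$ is compact and nonempty, each $F_a$ is a nonempty bounded subset of a finite dimensional space.

\subsection{The local factors}

\begin{lemma}\label{local}
We have $F_0=F_2=\{0\}$. For $a\in\cA$ there is a constant element $\kappa_a$ of the complex torus such that $F_a=\{\Ad_{\kappa_a}^{-1}Z/\tau:\ Z\in\Sigma(\beta_a)\}$.
\end{lemma}
\begin{proof}
Near $a$ we write $h=\tau^\beta\varepsilon\kappa^2$. Here $\varepsilon$ is a constant element of the torus with $\varepsilon^2=1$, and $\kappa=\kappa^*$ is a holomorphic germ with values in the torus. By (\ref{h}), $\beta=\beta_a$ for $a\in\cA$, while $\beta=\nu_0^+$ for $a=0$ and $\beta=-\nu_2^-$ for $a=2$. Let $F_a^0$ be defined like $F_a$, with $\tau^\beta\varepsilon$ in place of $h$. The map sending $\xi$ to the polar part of $\kappa\exp(\xi)\kappa^{-1}$ is a polynomial bijection from $F_a$ to $F_a^0$. So $F_a^0$ is also nonempty and bounded.

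For $c>0$ the set $F_a^0$ is invariant under $\xi(\tau)\mapsto\Ad_{c^{\beta/2}}\xi(c\tau)$. Indeed, this substitution changes $g(\tau)=\exp(\xi)^*\tau^\beta\varepsilon\exp(\xi)$ into $c^{-\beta/2}g(c\tau)c^{-\beta/2}$. It multiplies the coefficient of $\tau^{-m}$ along a root $\alpha$ by $c^{\alpha(\beta)/2-m}$. Since $F_a^0$ is bounded, this coefficient must vanish unless $\alpha(\beta)=2m$. For $a=0,2$ we have $|\alpha(\beta)|\leq1$, so $\xi=0$. For $a\in\cA$ we get $\xi=Z/\tau$ with $Z\in\n_+\cap\g^{(2)}$.

Let $a\in\cA$. For $t$ slightly larger than $a$, the sign of $h^\alpha$ is $(-1)^{\alpha(\nu_a^+)}$. If $\alpha(\beta)=2$ then $\alpha(\nu_a^+)=1$, so $\varepsilon$ acts as $-1$ on $\g^{(2)}$. Therefore $Z/\tau\in F_a^0$ if and only if
\[
g=\exp(Z^\dagger/\tau)\,\tau^\beta\exp(-Z/\tau)
\]
is holomorphic at $\tau=0$. If it is, then so is
\[
g^{-1}\partial_\tau g=\Ad_{\exp(Z/\tau)}(\beta/\tau-Z^\dagger)+Z/\tau^2\,.
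\]
The component of this expression in $\g^{(0)}$ is $(\beta-[Z,Z^\dagger])/\tau$, so $Z\in\Sigma(\beta)$. Conversely, if $Z\in\Sigma(\beta)$ then $(Z,\beta,Z^\dagger)$ is an $\mathfrak{sl}_2$-triple. The corresponding homomorphism sends $\left(\begin{smallmatrix}\tau&-1\\1&0\end{smallmatrix}\right)\in SL_2$ to $g$, which is thus holomorphic.

Finally, since $\g^{(2)}$ is abelian, the polar part of $\kappa^{-1}\exp(Z/\tau)\kappa$ is $\Ad_{\kappa(a)}^{-1}Z/\tau$.
\end{proof}

\begin{lemma}\label{smooth}
For $\beta=\beta_a$ with $a\in\cA$, the set $\Sigma(\beta)$ is a submanifold of $\g^{(2)}$ of dimension $n_+(\beta)-n_-(\beta)$.
\end{lemma}
\begin{proof}
Let $S=\{Z\in\g^{(2)}:[Z,Z^\dagger]=\beta\}$, $\fk=\g\cap\g^{(0)}$ and $Z\in S$. By the representation theory of $\mathfrak{sl}_2$, the map $\iota(V)=[V,Z^\dagger]$ is an isomorphism from $\g^{(2)}$ onto $[Z,\g^{(-2)}]$, with $V=\frac12[\iota(V),Z]$. In particular its image is stable under $\dagger$.

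The linearized equation of $S$ is $\iota(V)+\iota(V)^\dagger=0$, that is $\iota(V)\in\fk$. Its solutions form a space of real dimension $\dim_\C\g^{(2)}=n_++n_-$, which is contained in $[\fk,Z]$. On the other hand, $S$ contains the orbit of $Z$ under the centralizer of $\beta$ in $G$, and this orbit has tangent space $[\fk,Z]$. By the implicit function theorem, $S$ coincides with the orbit near $Z$. So $S$ is a manifold of dimension $n_++n_-$.

Now let $Z\in\Sigma(\beta)$. Since $\g^{(0)}=\fk+(\fb_+\cap\g^{(0)})$, we have
\[
\g^{(2)}=[\g^{(0)},Z]\subset[\fk,Z]+(\n_+\cap\g^{(2)})\,.
\]
Thus $S$ is transverse to $\n_+\cap\g^{(2)}$, which has real codimension $2n_-$.
\end{proof}

\subsection{Proof of Theorem \ref{fibres}}

By (\ref{product}) and the last two lemmas, $F$ is the image of the compact manifold $\prod_{a\in\cA}\Sigma(\beta_a)$ under a polynomial map that has a polynomial left inverse. So $F$ is an embedded submanifold of the stated type and dimension.

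Let $B_m$ be the open ball of radius $1/m$ around $\lambda$. By Theorem \ref{main} the set $\Lambda^{-1}(B_m\cap\cC^\circ)$ is connected, and it is dense in $\Lambda^{-1}(B_m)$. The closures of these sets form a decreasing sequence of compact connected sets with intersection $F$. Hence $F$ is connected.

It remains to prove isotropy. For $l=1,2$, let $Y_l^\sharp$, with $Y_l\in\g$, be tangent to $F$ at a given point, and let $\partial_l$ be the derivative along it. Put $\eta_l=u^{-1}\partial_lu$. This $\n_+$-valued rational function vanishes at infinity, and by Lemma \ref{local} its poles lie in $\cA$. Since $h$ is constant on $F$, differentiating (\ref{h}) gives
\begin{equation}\label{tangent}
(1-\Gamma)Y_l=\eta_l^*+\Gamma\eta_l\,.
\end{equation}
At infinity $\Gamma=1+2\ad_H/t+\ldots$, so the sum of the residues of $\eta_l+\eta_l^*$ on $\cA$ is $2[Y_l,H]=-2iY_l^\sharp$. Consider the rational function $\psi=(\Gamma\eta_1,\eta_2^*)$. Using (\ref{tangent}) twice, and the isotropy of $\n_+$, we find
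\[
\psi=\big(\eta_1,(\Gamma^{-1}-1)Y_2\big)=\big((1-\Gamma)Y_1,Y_2\big)-(\eta_1+\eta_1^*,Y_2)\,.
\]
As $\Gamma$ is regular on $\cA$, the sum of the residues of $\psi$ on $\cA$ is $2i\,\Omega(Y_2^\sharp,Y_1^\sharp)$. It is therefore enough to show that $\psi$ is regular at each $a\in\cA$.

By Lemma \ref{local}, near $a$ we have $u=\exp(Z/\tau)k$, with $Z\in\n_+\cap\g^{(2)}$ and $k$ holomorphic. So $\eta_l$ differs from $\hat\eta_l=\Ad_k^{-1}\partial_lZ/\tau$ by a holomorphic $\n_+$-valued germ. For any such germ $\chi$, equation (\ref{tangent}) shows that
\[
(\Gamma\chi,\eta_2^*)=\big(\chi,(\Gamma^{-1}-1)Y_2\big)\qquad\text{and}\qquad(\Gamma\eta_1,\chi^*)=\big((1-\Gamma)Y_1,\chi^*\big)
\]
are regular at $a$. Hence, up to regular terms, $\psi$ equals
\[
(\Gamma\hat\eta_1,\hat\eta_2^*)=\big(h\Ad_u\hat\eta_1,(\Ad_u\hat\eta_2)^*\big)=\tau^{-2}\big(h\,\partial_1Z,\partial_2Z^\dagger\big)\,.
\]
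This is regular, because $h$ vanishes to second order on $\g^{(2)}$. \qed

\section{The hamiltonian forms}\label{sec_ham}

\begin{theorem}\label{hamforms}
For any $g_1,\ldots,g_r\in C^\infty([0,2])$, the one form
\[
\sum_{j=1}^r\sum_{m=1}^{d_j}g_j(\lambda_{(j,m)})\,d\lambda_{(j,m)}
\]
extends from $M^\circ$ to a smooth hamiltonian form on $M_\phi$. Every smooth hamiltonian form is obtained in this way, for unique $g_j$. In other words, the hamiltonian forms are a free $C^\infty([0,2])$-module with basis $d\sigma_1,\ldots,d\sigma_r$, where $t$ acts as $N^*$.
\end{theorem}
\begin{proof}
Let $G_j\in C^\infty(\R)$ be a primitive of an extension of $g_j$. A smooth symmetric function is a smooth function of the elementary symmetric polynomials \cite{Gl}. So $\sum_mG_j(\lambda_{(j,m)})$ is a smooth function of the coefficients of $P_j$, and our form extends to an exact form on $M_\phi$. Applying $N^*$ replaces $g_j(t)$ by $tg_j(t)$, so the form is hamiltonian. Uniqueness follows from Theorem \ref{main}.

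Conversely, as $M_\phi$ is simply connected, a hamiltonian form is some $df$ with $d(N^*df)=0$. In the coordinates of Theorem \ref{main}, the coefficients of $d\lambda_p\wedge d\theta_p$ and $d\lambda_p\wedge d\lambda_q$ in this equation give
\[
\frac{\partial f}{\partial\theta_p}=0\,,\qquad(\lambda_p-\lambda_q)\frac{\partial^2f}{\partial\lambda_p\partial\lambda_q}=0\,.
\]
Since $\cC^\circ$ is convex, $df=\sum_pg_p(\lambda_p)d\lambda_p$ on $M^\circ$, with $g_p\in C^\infty((0,2))$. We must show that $g_p$ extends smoothly to $[0,2]$ and depends only on the colour of $p$.

Suppose that, at some point of $M_\phi$, $\lambda_p\in(0,2)$ is a simple root of $\prod_kP_k$. Near this point $\lambda_p$ and the corresponding spectral projector of $N$ are smooth. By continuity from $M^\circ$, we have at this point
\begin{equation}\label{restrict}
Nv=\lambda_pv\qquad\Longrightarrow\qquad df(v)=g_p(\lambda_p)\,d\lambda_p(v)\,.
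\end{equation}

Fix a colour $j$. For $\nu\in W\rho$ with $\alpha_j(\nu)=1$, put $p(\nu)=(j,\omega_j(\rho-\nu)+1)$. Every element of colour $j$ has this form, as one sees from an admissible word. Let $\beta$ be a positive root orthogonal to $\alpha_j$ with $\beta(\nu)=1$. Then $\alpha_j+\beta$ is not a root, and by orthogonality neither is $\alpha_j-\beta$. So the two corresponding $SU(2)$ subgroups commute, and the orbit of $i\nu$ under their product is $S^2\times S^2$. Its height functions are $x_1=1-(\alpha_j,H)$ and $x_2=1-(\beta,H)$, with values in $[0,2]$. The vector $v_k$ is a highest weight vector for both subgroups. Hence (\ref{Lgamma}) gives, on this orbit,
\[
P_k(t)=t^{d_k-m_k}(t-2)^{m_k}\Big(1-\frac{x_1}t\Big)^{\delta_{jk}}\Big(1-\frac{x_2}t\Big)^{\omega_k(\beta^\vee)}\,,\qquad m_k=\omega_k(\rho-\nu)\,.
\]
If $x_1\in(0,2)$ and $x_1\neq x_2$, then $x_1$ is a simple root of $\prod_kP_k$. It equals $\lambda_{p(\nu)}$ for $x_1>x_2$ and $\lambda_{p(s_\beta\nu)}$ for $x_1<x_2$. On the tangent planes of the first factor, (\ref{N}) reduces to the Nijenhuis tensor of $\C P^1$, which is multiplication by $x_1$. By (\ref{restrict}), the restriction of $df$ to these planes is $g_{p(\nu)}(x_1)dx_1$ for $x_1>x_2$ and $g_{p(s_\beta\nu)}(x_1)dx_1$ for $x_1<x_2$. Continuity across $x_1=x_2$ gives $g_{p(\nu)}=g_{p(s_\beta\nu)}$.

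The same computation with the first subgroup alone shows that $df=g_{p(\nu)}(x_1)dx_1$ on the sphere through $i\nu$, away from the poles. A smooth rotation invariant function on $S^2$ is a smooth function of the height on the closed interval. So $g_{p(\nu)}\in C^\infty([0,2])$.

Finally, let $\nu\neq\nu'$ be elements of $W\rho$ with $\alpha_j(\nu)=\alpha_j(\nu')=1$. By Lemma \ref{roots}$\,ii$) there is a root $\beta$ with $\beta(\nu)=1=-\beta(\nu')$. Applying Lemma \ref{roots}$\,i$) at $\nu$ and at $\nu'$ gives $(\alpha_j,\beta)=0$. Hence $g_{p(\nu)}=g_{p(s_\beta\nu)}$; if $\beta$ is negative, we use the previous step for the pair $(s_\beta\nu,-\beta)$. Since $s_\beta\nu$ is closer to $\nu'$ than $\nu$ is, induction gives $g_{p(\nu)}=g_{p(\nu')}$.
\end{proof}

\section{The spaces case by case}\label{sec_ex}

\subsection{The classical spaces}

On $Gr(k,m)$ we have $H=\Pi-k/m$, where $\Pi$ is an orthogonal projection of rank $k$, and $V_j=\wedge^j\C^m$. Up to powers of $t$ and $t-2$, the polynomial $P_j$ is $\det(t-2+2\Pi^{(j)})$, where $\Pi^{(j)}$ is the upper left $j\times j$ block. We recover the Gelfand-Tsetlin variables found in \cite{BQT}, and $\cP$ is a rectangle. For CI and DIII the poset is a shifted staircase. For the quadrics it is a chain in odd dimension and a double tailed diamond in even dimension.

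\begin{rem}
For DIII, Section 9 of the arXiv version of \cite{BQT} gives the range $[-1,3]$ instead of $[0,2]$. The difference comes from a factor $2$ in the $\mathfrak u(n)$ moment map used there. Note that all the eigenvalues must vanish at $i\rho$, where $\pi_0=0$.
\end{rem}

\subsection{$M_\phi=E_6/(Spin(10)\cdot U(1))$}

We number the nodes as in Bourbaki, so that $1,3,4,5,6,(7)$ form a chain and $2$ is joined to $4$. Let $\phi=\alpha_1$. Then $n=16$, the degrees are $(d_1,\ldots,d_6)=(2,2,3,4,3,2)$, and an admissible word is
\[
1\,3\,4\,2\,5\,4\,3\,1\,6\,5\,4\,2\,3\,4\,5\,6\,.
\]
The polytope is cut out of $[0,2]^{16}$ by one chain of inequalities for each edge of the Dynkin diagram. These chains are read from the subwords
\[
13313\,,\qquad3443434\,,\qquad424424\,,\qquad4545445\,,\qquad56556\,.
\]
For instance, the first one stands for $\lambda_{(1,1)}\geq\lambda_{(3,1)}\geq\lambda_{(3,2)}\geq\lambda_{(1,2)}\geq\lambda_{(3,3)}$. The polynomial $P_j$ is invariant under the Levi subgroup obtained by deleting the node $j$. In particular the two roots of $P_1$ are invariant under the isotropy group of $i\rho$.

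\subsection{$M_\phi=E_7/(E_6\cdot U(1))$}

Let $\phi=\alpha_7$. Then $n=27$, the degrees are $(d_1,\ldots,d_7)=(2,3,4,6,5,4,3)$, and an admissible word is
\[
7\,6\,5\,4\,2\,3\,4\,5\,6\,7\,1\,3\,4\,2\,5\,4\,3\,1\,6\,5\,4\,2\,3\,4\,5\,6\,7\,.
\]
The chains of inequalities are
\[
313313\,,\quad4343443434\,,\quad424424424\,,\quad54454545445\,,\quad655656556\,,\quad7667667\,.
\]
When all the eigenvalues equal some $a\in(0,2)$ we have $\beta_a=2\rho$, $n_+=27$ and $n_-=0$. The level set is then lagrangian. It is diffeomorphic to the Shilov boundary of the exceptional tube domain.

\section{Conclusions}

The Nijenhuis eigenvalues define a completely integrable system on every compact hermitian symmetric space, which by \cite{KRR} means on every flag manifold where the pencil exists. On EIII and EVII this system has the main properties of the Gelfand-Tsetlin system: explicit hamiltonians, a convex image, a dense action-angle chart and smooth isotropic level sets. We close with two consequences and the questions that they leave open.

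\medskip
\noindent 1) {\it Symplectic leaves of the pencil}. By (\ref{det}), $\pi_0-a\Omega^{-1}$ degenerates exactly where some $P_j(a)$ vanishes. For $0<a<2$ the hyperplanes $\lambda_p=a$ cut $\cC$ into convex chambers, one for each upper set of $\cP$. Since the level sets are connected, the preimages of the chambers are the open symplectic leaves. There are $|W\rho|$ of them, in agreement with \cite{FL}; this number is $27$ for EIII and $56$ for EVII.

The corank at the other points is not determined by the eigenvalues. On $Gr(2,4)$, take $H=\frac12\left(\begin{smallmatrix}0&U\\U^\dagger&0\end{smallmatrix}\right)$ with $U\in U(2)$, so that all the eigenvalues equal $1$. Formula (\ref{N}) gives $N=1$ if $U$ is antidiagonal, while $N-1$ has rank two if $U=1$. We have not classified the Jordan types of $N$ on the singular level sets.

\medskip
\noindent 2) {\it Quantization}. In the simply laced case the action variables of $k\Omega$ are $k\lambda_p/2$. Their integer values are the order preserving maps $\cP\to\{0,\ldots,k\}$. By \cite{Pr}, the number of these maps is the dimension of the irreducible representation of highest weight $k\rho$, as Bohr-Sommerfeld quantization predicts. Theorems \ref{fibres} and \ref{hamforms} describe the level sets and the polarization on $M_\phi$ that enter the program of \cite{BCQT,Bon}. The construction of the corresponding groupoid of Bohr-Sommerfeld leaves is not addressed here.

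\end{document}
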